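\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\mathrm d}
\newcommand{\ff}[1]{N^{\underline{#1}}}
\newcommand{\ba}{\bm a}
\newcommand{\bx}{\bm x}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bsig}{\hat{\bm\sigma}}
\newcommand{\Neg}{\mathcal N}

\begin{document}

\title{Using Hermite Polynomials to Represent Local Spin Noise as Phase Space Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local noise spreads an ensemble of $N$ spin-1/2 particles over many SU(2) irreps. The recently introduced solid spin Wigner function represents such an ensemble with three real parameters, but it maps states and observables by different rules, and the meaning of its negativity is unknown. Here we construct a three-parameter Wigner function that obeys the Stratonovich-Weyl conditions with a single kernel and the physical trace. For every $N$, every symmetric local unital channel acts on it exactly as a classical Gaussian Markov process, so such noise never increases its negativity. Up to signs, it is the only smooth Wigner function of the collective spin vector on which local dephasing acts as a diffusion. At large $N$, negativity that survives a fixed amount of depolarizing noise certifies entanglement. For states with a bounded number of spin flips, the negativity approaches that of a bosonic mode and is monotone under all symmetric local channels, including spontaneous emission, up to $O(N^{-1/2})$. We also prove that no Stratonovich-Weyl kernel makes negativity exactly monotone under spontaneous emission.
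\end{abstract}

\maketitle

\section{Introduction}

A classical system in contact with a bath is described by a probability density that drifts and diffuses through phase space. Much of this picture survives for a bosonic mode. The Wigner function \cite{Wigner1932} replaces the density, and under loss or heating it obeys an ordinary Fokker-Planck equation. Diffusion can fill in negative regions but cannot create them. This is one reason why the negative volume is a useful measure of nonclassicality \cite{Kenfack2004,Albarelli2018}.

Stratonovich isolated the properties that a Wigner function on a general phase space should have \cite{Stratonovich1957,Brif1999}, and for a single spin they lead to a function on the sphere \cite{Agarwal1981,Varilly1989}. An ensemble of $N$ spin-1/2 particles behaves as a single spin only while all operations are collective. Noise that acts on each particle separately preserves permutation symmetry, but changes the total angular momentum $J$ \cite{Chase2008}. A third coordinate is then needed.

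Forbes recently obtained one by embedding the ensemble in an SU(3) irrep, which gives the \emph{solid spin Wigner function} \cite{Forbes2026}. That work also identifies the costs of the embedding. States and observables enter through different maps, so the overlap of two Wigner functions is not the overlap of the two states. The maximally mixed state is not represented by a constant, and can have negativity. Negativity also appears along the radial direction, which is generated by a group action with no collective counterpart. Relating negativity to a notion of quantumness was left as an open problem.

In this work we remove the first two costs and address the open problem. Our approach is to organize the permutationally symmetric operators by Pauli weight, rather than by $J$, and to identify them with Hermite polynomials in three variables. The resulting \emph{Hermite spin Wigner function} has a closed-form kernel, and local unital noise acts on it as an exact Ornstein-Uhlenbeck process. We will show that this property essentially determines the kernel. We will then connect its negativity to entanglement and to bosonic Wigner negativity, and determine what can be retained when the noise is not unital.

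\section{Formalism}
\label{sec:formalism}

This section collects the ingredients of the construction. Section~\ref{sec:sw} states the conditions on a Wigner function, Sec.~\ref{sec:noise} describes collective states and local noise, and Sec.~\ref{sec:hermite} recalls some facts about Hermite polynomials.

\subsection{The Stratonovich-Weyl Conditions}
\label{sec:sw}

Let $\mathcal C$ be the space of operators on $\mathcal H_N=(\mathbb C^2)^{\otimes N}$ that commute with all permutations of the particles. All states below belong to $\mathcal C$. A phase space is a set on which SU(2) acts, together with an invariant measure $\dd\Omega$. A kernel $\hat\omega(\Omega)\in\mathcal C$ assigns to $\hat A\in\mathcal C$ the symbol $W_A(\Omega)=\Tr[\hat\omega(\Omega)\hat A]$. The Stratonovich-Weyl (SW) conditions are
\begin{enumerate}
\item Linearity: $\hat A\mapsto W_A$ is linear and one-to-one,
\item Hermiticity: $\hat\omega(\Omega)^\dagger=\hat\omega(\Omega)$,
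\item Standardization: $\Tr\hat\omega(\Omega)=1$,
\item Covariance: $\hat U^{\otimes N}\hat\omega(\Omega)\hat U^{\dagger\otimes N}=\hat\omega(U\cdot\Omega)$ for $U\in\mathrm{SU}(2)$,
\item Traciality: $\int W_AW_B\,\dd\Omega=\Tr(\hat A\hat B)$ for all $\hat A,\hat B\in\mathcal C$.
\end{enumerate}
Every trace here is taken on the physical space $\mathcal H_N$. Conditions 3 and 5 give $\int W_\rho\,\dd\Omega=1$ for a state, so the volume of the negative part of $W_\rho$ is
\begin{equation}
\Neg(\hat\rho)=\frac12\left(\int|W_\rho|\,\dd\Omega-1\right).
\end{equation}
We call this convex function of $\hat\rho$ the negativity.

\subsection{Collective States and Local Noise}
\label{sec:noise}

The spin-$J$ irrep occurs in $\mathcal H_N$ with some multiplicity $d_J$. Averaging over the copies gives the collective state basis of $\mathcal C$ \cite{Chase2008},
\begin{equation}
\hat\Pi^J_{M,M'}=\frac1{d_J}\sum_{\alpha=1}^{d_J}|J,M,\alpha\rangle\langle J,M',\alpha|,
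\qquad
\hat\rho=\sum_{J,M,M'}p^{J}_{M,M'}\hat\Pi^J_{M,M'}.
\label{eq:collective}
\end{equation}
For a state, the matrices $p^J$ are positive semidefinite and their traces sum to one.

Symmetric local noise is a map $\Lambda^{\otimes N}$, where $\Lambda$ is a single-particle channel. We abbreviate $\Lambda^{\otimes N}(\hat\rho)$ as $\Lambda\hat\rho$. On Bloch vectors $\Lambda$ acts as $\bm r\mapsto T\bm r+\bm c$, or equivalently
\begin{equation}
\Lambda^\dagger(a_0+\ba\cdot\bsig)=(a_0+\bm c\cdot\ba)+(T^{\mathsf T}\ba)\cdot\bsig .
\label{eq:heisenberg}
\end{equation}
Since the Bloch ball is mapped into itself,
\begin{equation}
|T^{\mathsf T}\bm e|+|\bm c\cdot\bm e|\le1\quad\text{for every unit vector }\bm e.
\label{eq:ball}
\end{equation}
The channel is unital when $\bm c=0$. Dephasing and depolarizing are unital, while spontaneous emission is not.

\subsection{Hermite Polynomials}
\label{sec:hermite}

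Let $\bx=(x,y,z)$ and $\varphi(\bx)=(2\pi)^{-3/2}e^{-|\bx|^2/2}$. For a multi-index $\bnu=(\nu_x,\nu_y,\nu_z)$, write $|\bnu|=\nu_x+\nu_y+\nu_z$ and $\bnu!=\nu_x!\nu_y!\nu_z!$. The Hermite polynomials satisfy
\begin{equation}
\varphi\,\mathrm{He}_\bnu=(-\nabla)^\bnu\varphi,\qquad
\int\mathrm{He}_\bnu\mathrm{He}_{\bnu'}\,\varphi\,\dd^3x=\bnu!\,\delta_{\bnu\bnu'}.
\label{eq:hermite}
\end{equation}
For $f(\ba)=\sum_\bnu f_\bnu\ba^\bnu$ we set $f(-\nabla)\varphi=\varphi\sum_\bnu f_\bnu\mathrm{He}_\bnu$. Its Fourier transform is
\begin{equation}
\int e^{i\bxi\cdot\bx}f(-\nabla)\varphi\,\dd^3x=f(i\bxi)\,e^{-|\bxi|^2/2}.
\label{eq:fourier}
\end{equation}
In particular, multiplying $f$ by $e^{\bm b\cdot\ba}$ with real $\bm b$ only translates the function. The Cauchy-Schwarz inequality bounds the $L^1(\mathbb R^3)$ norm by the Bargmann norm \cite{Bargmann1961},
\begin{equation}
\|f(-\nabla)\varphi\|_1^2\le\sum_\bnu\bnu!\,|f_\bnu|^2=\frac1{\pi^3}\int_{\mathbb C^3}|f(\ba)|^2e^{-|\ba|^2}\dd^6a .
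\label{eq:bargmann}
\end{equation}
Equations (\ref{eq:fourier}) and (\ref{eq:bargmann}) hold for every entire $f$ for which the last integral is finite.

\section{Isomorphism Between Collective Operators and Polynomials}
\label{sec:isomorphism}

In this section we identify $\mathcal C$ with the polynomials of degree at most $N$ on $\mathbb R^3$. Let $\hat S_\bnu$ be the sum of all distinct Pauli strings containing $\nu_x$ factors $\hat\sigma_x$, $\nu_y$ factors $\hat\sigma_y$, and $\nu_z$ factors $\hat\sigma_z$. We call $k=|\bnu|\le N$ the weight. These are the sums over the permutation orbits of Pauli strings, so they form a basis of $\mathcal C$. It is the occupation number basis used to bosonize permutation-invariant dynamics \cite{Xu2013,Bolanos2015,Sukharnikov2023,Operator2026}. With $\ff k=N!/(N-k)!$, the orbit contains $\ff k/\bnu!$ strings, and therefore
\begin{equation}
\Tr(\hat S_\bnu\hat S_{\bnu'})=2^N\frac{\ff k}{\bnu!}\,\delta_{\bnu\bnu'}.
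\label{eq:orth}
\end{equation}
Comparison with Eq.~(\ref{eq:hermite}) shows that the map
\begin{equation}
\hat S_\bnu\mapsto\frac{\sqrt{\ff k}}{\bnu!}\,\mathrm{He}_\bnu(\bx),
\qquad \dd\Omega=2^N\varphi(\bx)\,\dd^3x,
\label{eq:iso}
\end{equation}
is an isometry from $\mathcal C$ onto the polynomials of degree at most $N$ in $L^2(\dd\Omega)$. No auxiliary irreps have been added.

Calculations are easiest with the generating operator and its expectation value,
\begin{equation}
\hat G(\ba)=(1+\ba\cdot\bsig)^{\otimes N}=\sum_\bnu\ba^\bnu\hat S_\bnu,\qquad
Q(\ba)=\Tr[\hat\rho\,\hat G(\ba)].
\end{equation}
We write $\hat G_k$ and $Q_k$ for their homogeneous parts of degree $k$.

To connect with Eq.~(\ref{eq:collective}), note that $\hat G$ acts identically on all copies of an irrep. We may choose the copy made of $\ell=N/2-J$ singlets and a Dicke state of the other $2J$ particles. Each singlet contributes $\det(1+\ba\cdot\bsig)=1-\ba\cdot\ba$. Set $n=J-M$, $n'=J-M'$, and $a_\pm=a_x\pm ia_y$, and let $j$ count the particles that point down in both Dicke states. Then
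\begin{align}
\Tr[\hat\Pi^J_{M,M'}\hat G(\ba)]&=(1-\ba\cdot\ba)^{\ell}\sum_j\beta_j\,a_-^{n-j}a_+^{n'-j}(1-a_z)^j(1+a_z)^{2J-n-n'+j},
\label{eq:Qcollective}\\
\beta_j&=\frac{\sqrt{n!\,n'!\,(2J-n)!\,(2J-n')!}}{j!\,(n-j)!\,(n'-j)!\,(2J-n-n'+j)!},\nonumber
\end{align}
where $j$ takes all values for which the factorials have nonnegative arguments.

\section{The Hermite Spin Wigner Function}
\label{sec:wigner}

We will now write Eq.~(\ref{eq:iso}) in terms of a kernel, find how local noise acts on it, and show that this action singles it out.

\subsection{Defining the Kernel}

By Eq.~(\ref{eq:orth}), the map in Eq.~(\ref{eq:iso}) is the symbol map of
\begin{equation}
\hat\omega(\bx)=\frac1{2^N}\sum_{|\bnu|\le N}\frac{\mathrm{He}_\bnu(\bx)}{\sqrt{\ff{|\bnu|}}}\,\hat S_\bnu
=\frac1{2^N\varphi(\bx)}\sum_{k=0}^N\frac{\hat G_k(-\nabla)\varphi(\bx)}{\sqrt{\ff k}} .
\label{eq:kernel}
\end{equation}
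Linearity and traciality follow from the isometry. The kernel is Hermitian, and it has unit trace because only $\bnu=0$ contributes to the trace. A collective rotation sends $\hat G_k(\ba)$ to $\hat G_k(R\ba)$, where $R$ is the corresponding element of SO(3). Since $\varphi$ is rotation invariant, it sends $\hat\omega(\bx)$ to $\hat\omega(R\bx)$. Thus \emph{the kernel (\ref{eq:kernel}) satisfies all five SW conditions on $\mathcal C$, for every $N$.}

As a result the purity is $\int W_\rho^2\,\dd\Omega$, and the maximally mixed state has the constant symbol $2^{-N}$. The symbol of the collective spin $\hat{\bm J}$ is $\sqrt N\bx/2$, so $\bx/\sqrt N$ is the polarization per particle.

It is convenient to absorb the measure and work with the quasiprobability density
\begin{equation}
w_\rho=2^N\varphi\,W_\rho=\sum_{k=0}^Nw_k,\qquad w_k=\frac{Q_k(-\nabla)\varphi}{\sqrt{\ff k}},
\label{eq:density}
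\end{equation}
for which $\Neg(\hat\rho)=(\|w_\rho\|_1-1)/2$. Together with Eq.~(\ref{eq:Qcollective}), this gives the Wigner function of any collective state. For example, $N$ independent particles with Bloch vector $\bm m$ have $Q=(1+\bm m\cdot\ba)^N$ and density
\begin{equation}
w^{(N)}_{\bm m}=\sum_{k=0}^N\frac{\sqrt{\ff k}}{k!}(-\bm m\cdot\nabla)^k\varphi .
\label{eq:iid}
\end{equation}
The GHZ state has density $\frac12(w^{(N)}_{\bm e_z}+w^{(N)}_{-\bm e_z})+\varphi\,\mathrm{Re}(x+iy)^N/\sqrt{N!}$. The last term is a ring of equatorial fringes at radius $\sqrt N$.

\subsection{Local Noise as Diffusion}
\label{sec:diffusion}

For a unital channel, Eq.~(\ref{eq:heisenberg}) replaces each $Q_k(\ba)$ by $Q_k(T^{\mathsf T}\ba)$. By Eq.~(\ref{eq:fourier}), the Fourier transform $\chi_\rho$ of $w_\rho$ becomes
\begin{equation}
\chi_{\Lambda\rho}(\bxi)=\chi_\rho(T^{\mathsf T}\bxi)\,\exp\!\left[-\tfrac12\bxi\cdot(1-TT^{\mathsf T})\bxi\right].
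\end{equation}
Equation (\ref{eq:ball}) gives $1-TT^{\mathsf T}\ge0$, so the last factor is the characteristic function of a Gaussian random vector. This is the Mehler formula for a second-quantized contraction \cite{Nelson1973}. We conclude that \emph{for every $N$, every state, and every unital $\Lambda$, the density $w_{\Lambda\rho}$ is the image of $w_\rho$ under the classical random map}
\begin{equation}
\bx\mapsto T\bx+(1-TT^{\mathsf T})^{1/2}\bm g,
\label{eq:mehler}
\end{equation}
\emph{where $\bm g$ has density $\varphi$.} A Markov kernel cannot increase the $L^1$ norm, and so
\begin{equation}
\Neg(\Lambda\hat\rho)\le\Neg(\hat\rho).
\label{eq:monotone}
\end{equation}
In continuous time, if each particle obeys the Bloch equation $\dot{\bm r}=B\bm r$, then $T=1+B\,\dd t$ gives
\begin{equation}
\partial_tw=-\nabla\cdot(B\bx\,w)+\nabla\cdot(D\nabla w),\qquad D=-\tfrac12(B+B^{\mathsf T})\ge0 .
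\label{eq:fp}
\end{equation}
This Fokker-Planck equation involves no truncation, and its coefficients do not depend on $N$.

\subsection{Uniqueness of the Kernel}
\label{sec:unique}

The SW conditions alone leave a great deal of freedom in the radial direction. Almost all of it disappears if we ask that just one noise process be a diffusion.

Let the phase space be a ball $|\bx|<R$, with $0<R\le\infty$, on which SU(2) acts by rotations. Let $\dd\Omega=2^N\dd\mu$, where $\mu$ has a positive continuous density. Consider any smooth SW kernel for which the symbol of $\hat{\bm J}$ is $\sqrt N\bx/2$. Local dephasing multiplies $\hat S_\bnu$ by $e^{-(\nu_x+\nu_y)t}$. We say that it \emph{acts as a diffusion} if the symbols evolve under a strongly continuous semigroup $P_t$ on $L^2(\mu)$ with two properties. First, $P_t$ preserves positivity, constants, and integrals. Second, the domain of its generator contains the smooth compactly supported functions, and on all smooth functions in that domain the generator is
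\begin{equation}
L=\sum_{i,j}D_{ij}(\bx)\partial_i\partial_j+\bm b(\bx)\cdot\nabla,
\end{equation}
with continuous coefficients and $D(\bx)\ge0$.

In App.~\ref{app:unique} we prove the following. \emph{If $N\ge2$ and local dephasing acts as a diffusion, then $R=\infty$, $\dd\mu=\varphi\,\dd^3x$, and the kernel is Eq.~(\ref{eq:kernel}) up to a sign for each weight $k=2,\dots,N$.} The SU(2) kernel has a similar sign freedom \cite{Varilly1989}. Our signs are the ones for which the symbol of each $\hat J_z^k$, $k\le N$, has a positive leading coefficient.

\section{Negativity of Large Ensembles}
\label{sec:negativity}

Equation (\ref{eq:monotone}) shows that unital noise degrades negativity, but not what negativity signifies. As on the sphere \cite{Davis2021}, even product states have some at finite $N$. We give here two results that fix its meaning as $N$ grows.

\subsection{Separable States}
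\label{sec:separable}

Let $\Lambda_p$ be the depolarizing channel $\bm r\mapsto(1-p)\bm r$, with $0<p<1$. In App.~\ref{app:separable} we prove that \emph{every fully separable state $\hat\rho\in\mathcal C$ satisfies}
\begin{equation}
\Neg(\Lambda_p\hat\rho)\le\epsilon_N(p)\equiv\frac{16}{p^3\sqrt N}+\frac{N}{p^{3/2}}\,e^{-Np^2/4}.
\label{eq:separable}
\end{equation}
Any larger value certifies that $\hat\rho$ is entangled. The threshold tends to zero for each fixed $p$, and even when $p\to0$ with $pN^{1/6}\to\infty$. The noise need not be applied physically, because Eq.~(\ref{eq:mehler}) implements it by smoothing $w_\rho$. We have not optimized the constants, and the bound is informative only for very large ensembles.

The channel $\Lambda_{2/3}$ is entanglement breaking, and $\Lambda_p=\Lambda_{3p-2}\Lambda_{2/3}$ for $2/3<p<1$. In that range \emph{every} state therefore obeys $\Neg(\Lambda_p\hat\rho)\le\epsilon_N(3p-2)$.

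\subsection{The Bosonic Limit}
\label{sec:bosonic}

Next consider a state with at most $K$ spin flips, meaning that it is supported on $M\ge N/2-K$. It may occupy several irreps. Applying the Holstein-Primakoff identification in each irrep (compare Refs.~\cite{Forbes2024,Barberena2025}) gives a state of one mode,
\begin{equation}
\hat\rho_B=\sum_{J,M,M'}p^J_{M,M'}\,|J-M\rangle\langle J-M'|,
\end{equation}
written in the Fock basis. Let $w_B(x,y)$ be its ordinary Wigner function for the quadratures $\hat b+\hat b^\dagger$ and $-i(\hat b-\hat b^\dagger)$, and define
\begin{equation}
\widetilde w_\rho(\bx)=w_B(x,y)\,\pi^{-1/2}e^{-(z-\sqrt N)^2}.
\end{equation}

We also need a version of Eq.~(\ref{eq:mehler}) for an arbitrary channel. For $|\bm m|\le1$ let $\Sigma_{\bm m}=1-\bm m\bm m^{\mathsf T}/2$, and let $\mathcal M_{\Lambda,\bm m}$ be the Markov kernel of
\begin{equation}
\bx\mapsto T\bx+\sqrt N\bm c+\left(\Sigma_{T\bm m+\bm c}-T\Sigma_{\bm m}T^{\mathsf T}\right)^{1/2}\bm g .
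\label{eq:general}
\end{equation}
To see that the square root exists, take a unit vector $\bm e$ and put $\bm v=T^{\mathsf T}\bm e$ and $\tau=\bm c\cdot\bm e$. The quadratic form of the matrix in parentheses is
\begin{equation}
1-|\bm v|^2-\tau\,\bm v\cdot\bm m-\tau^2/2\ \ge\ 1-(|\bm v|+|\tau|)^2\ \ge\ 0,
\end{equation}
by Eq.~(\ref{eq:ball}). Adding covariances shows that these kernels compose as $\mathcal M_{\Lambda',T\bm m+\bm c}\,\mathcal M_{\Lambda,\bm m}=\mathcal M_{\Lambda'\Lambda,\bm m}$.

In App.~\ref{app:bosonic} we prove that \emph{there is a constant $C_K$, depending only on $K$, such that}
\begin{equation}
\left\|w_{\Lambda\rho}-\mathcal M_{\Lambda,\bm e_z}\widetilde w_\rho\right\|_1\le\frac{C_K}{\sqrt N}
\label{eq:limit}
\end{equation}
\emph{for all $N>2K$, all states with at most $K$ flips, and all channels $\Lambda$, unital or not.}

Because the convergence is in $L^1$, it controls the negativity. Taking $\Lambda$ to be the identity gives
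\begin{equation}
|\Neg(\hat\rho)-\Neg(\hat\rho_B)|\le C_K/\sqrt N,
\end{equation}
where $\Neg(\hat\rho_B)$ is the usual bosonic negativity. For these states the third coordinate adds no negativity of its own in the limit. Taking $K=0$ and $T=0$ shows that every state of identical independent particles, and hence every mixture of them, has negativity at most $C_0/\sqrt N$. Finally, the composition rule gives
\begin{equation}
\Neg(\Lambda'\Lambda\hat\rho)\le\Neg(\Lambda\hat\rho)+C_K/\sqrt N
\label{eq:almost}
\end{equation}
for any two channels. This extends Eq.~(\ref{eq:monotone}) to spontaneous emission and optical pumping, with an error that is uniform in time.

As an example, take the Dicke state with one flip, and a channel with $T=\mathrm{diag}(\lambda,\lambda,\lambda_z)$ and $\bm c$ along $z$. The limiting density is a Gaussian in $z$ multiplied by $[1+\lambda^2(x^2+y^2-2)]e^{-(x^2+y^2)/2}/2\pi$. Integrating its negative part gives
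\begin{equation}
\lim_{N\to\infty}\Neg=2\lambda^2e^{1/(2\lambda^2)-1}-1\qquad(\lambda^2>1/2),
\end{equation}
and zero for $\lambda^2\le1/2$. Spontaneous emission at rate $\gamma$ has $\lambda^2=e^{-\gamma t}$, so the limiting negativity disappears at $\gamma t=\ln2$. Depolarizing has $\lambda=1-p$, so this state violates Eq.~(\ref{eq:separable}) at large $N$ whenever $p<1-1/\sqrt2$.

\section{Discussion}
\label{sec:discussion}

Our exact results require unital noise, and our phase space is unbounded. We examine both points here, and then describe two extensions.

\subsection{Spontaneous Emission}
\label{sec:emission}

A general Bloch equation has the form $\dot{\bm r}=B\bm r+\bm f$. Since $\Tr[\hat\rho\,(a_0+\ba\cdot\bsig)^{\otimes N}]=\sum_ka_0^{N-k}Q_k(\ba)$, Eq.~(\ref{eq:heisenberg}) shows that $\bm f$ adds $(N-k)(\bm f\cdot\ba)Q_k$ to $\dot Q_{k+1}$. The exact equation of motion is therefore
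\begin{equation}
\partial_tw=-\nabla\cdot(B\bx\,w)+\nabla\cdot(D\nabla w)-\bm f\cdot\nabla\sum_{k=0}^N\sqrt{N-k}\;w_k .
\end{equation}
The last term is not a simple drift, and one might hope that another kernel would do better. However, \emph{there is no SW kernel on $\mathcal C$, for any $N$ and any phase space, whose negativity never increases under spontaneous emission.}

The argument is similar in spirit to those of Refs.~\cite{Spekkens2008,Ferrie2008}. Suppose such a kernel exists. The maximally mixed state has no negativity by standardization, and it decays to a spin coherent state, which then has none either. By covariance, the symbol $W_{\bm n}$ of the coherent state along any direction $\bm n$ is nonnegative almost everywhere. Antipodal coherent states are orthogonal, so traciality forces $W_{\bm n}W_{-\bm n}=0$ almost everywhere. For almost every $\Omega$ this holds on a countable dense set of directions, and hence for all $\bm n$. Both factors are polynomials in $\bm n$. The sphere is connected, so by analyticity one factor vanishes on all of it, and then both do. This contradicts $\int W_{\bm n}\dd\Omega=1$. The same argument, applied to the family $\Lambda\hat\rho$, shows that some error term is needed in Eq.~(\ref{eq:almost}).

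Exact diffusion can be recovered by giving up traciality and full covariance. Let $\bm m$ be a fixed point of the channel, and replace $\bsig$ by $\bsig-\bm m$ in $\hat G$. Equation (\ref{eq:density}) still defines a real normalized density that determines the state. Since $\Lambda^\dagger(\bsig-\bm m)=T(\bsig-\bm m)$, it evolves by Eq.~(\ref{eq:mehler}) for every $N$.

\subsection{The Radial Coordinate}

States occupy only a bounded region of phase space, up to small tails. Traciality and the Cauchy-Schwarz inequality give
\begin{equation}
\int_{|\bx|>R}|w_\rho|\,\dd^3x\le\left[2^N\Pr(|\bm g|>R)\,\Tr\hat\rho^2\right]^{1/2}.
\end{equation}
This is exponentially small in $N$, uniformly in the state, when $R/\sqrt N$ is fixed above $\sqrt{2\ln2}\approx1.18$. If a literal solid ball is preferred, the radius $r=\Pr(|\bm g|\le|\bx|)^{1/3}$ maps the phase space onto the open unit ball. It makes $\dd\Omega$ proportional to Euclidean volume, and changes neither the SW conditions nor the negativity.

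The radial resolution is coarse. By Eq.~(\ref{eq:limit}), the states $\hat\Pi^J_{J,J}$ with $J=N/2$ and $J=N/2-1$ have nearly the same density, even though they are orthogonal. They differ in small features, which the weight $1/\varphi$ in $\Tr(\hat\rho\hat\rho')=2^{-N}\int w_\rho w_{\rho'}\varphi^{-1}\dd^3x$ amplifies. For displaying the populations of individual irreps, the function of Ref.~\cite{Forbes2026} remains better suited.

\subsection{Atom Loss and Multilevel Atoms}

The phase space is the same for every $N$, so atom loss needs no additional coordinate. Tracing out one particle multiplies $Q_k$ by $1-k/N$, and hence $w_k$ by $\sqrt{1-k/N}$. We make no claim that this map decreases negativity.

For $d$-level atoms, replace the Pauli matrices by $d^2-1$ traceless Hermitian matrices with $\Tr(\hat\sigma_i\hat\sigma_j)=d\,\delta_{ij}$, and replace $2^N$ by $d^N$. The counting in Eq.~(\ref{eq:orth}) is unchanged, so Eq.~(\ref{eq:kernel}) becomes an SU($d$)-covariant SW kernel on $\mathbb R^{d^2-1}$. Unital channels contract the Hilbert-Schmidt norm by the Kadison-Schwarz inequality. Thus $TT^{\mathsf T}\le1$, and Eqs.~(\ref{eq:mehler})--(\ref{eq:fp}) hold as written. Our other results are proved only for $d=2$.

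\section{Conclusions}

We have constructed a three-parameter Wigner function for noisy spin ensembles that satisfies the SW conditions with the physical trace. Unital local noise is an exact classical diffusion in this representation, and the requirement that dephasing be a diffusion fixes the kernel up to signs. The negativity is monotone under this noise. At large $N$ it certifies entanglement when it is robust to depolarizing, and it reduces to bosonic negativity for weakly excited states.

Several earlier representations also accommodate local noise. The closest is the solid spin Wigner function \cite{Forbes2026}, which uses the same number of parameters but satisfies the SW conditions on an auxiliary space. Operator-ordered distributions in three variables go back to laser theory \cite{Haken1967}, and Merkel \emph{et al.} used a diagonal representation in generalized coherent states \cite{Merkel2021}. Neither uses a single kernel for states and observables. Ruks recently derived a Fokker-Planck equation on a four-dimensional phase space by semiclassical truncation \cite{Ruks2026}, using the variable-spin kernel of Ref.~\cite{Klimov2008}. That method also covers interactions, which we have not treated. The product of single-spin Wigner functions describes local noise exactly \cite{Mink2022,Hartmann2026}, but needs $2N$ coordinates.

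Some of our tools and conclusions also have precedents. Pauli operators are replaced by Gaussian variables, site by site and approximately, in quantum invariance principles \cite{Qin2021}. Wigner negativity has been observed in entangled atomic ensembles \cite{McConnell2015}, and negativity that survives smoothing is known to certify entanglement among bosonic modes \cite{Zaw2025}.

Two questions remain open. One is to sharpen Eq.~(\ref{eq:separable}) until it applies to ensembles of a few thousand atoms. The other is whether a bound like Eq.~(\ref{eq:almost}) holds when the number of flips grows with $N$.

\appendix

\section{Proof of Uniqueness}
\label{app:unique}

In this appendix we prove the statement of Sec.~\ref{sec:unique}. We determine first the generator, then the measure, and finally the symbols. By traciality, $\mu$ is a probability measure with $\int x_i^2\,\dd\mu=1$.

We will use one fact repeatedly: if $u\in L^2(\mu)$ is real and smooth, and $P_tu=u$ for all $t$, then
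\begin{equation}
D\nabla u=0.
\label{eq:conserved}
\end{equation}
To prove it, let $h(s)=\sqrt{1+s^2}$. Jensen's inequality gives $P_th(u)\ge h(u)$. The two sides have the same integral, so they are equal. Hence $0=Lh(u)=h''(u)\,\nabla u\cdot D\nabla u$, and Eq.~(\ref{eq:conserved}) follows from $h''>0$ and $D\ge0$.

The symbols of weight one give $\bm b=(-x,-y,0)$, and Eq.~(\ref{eq:conserved}) with $u=z$ gives $D\bm e_z=0$. By covariance, the symmetric tensor $\hat C_{ij}=\sum_{p\ne q}\hat\sigma_i^{(p)}\hat\sigma_j^{(q)}$ has symbol $f(r)x_ix_j+g(r)\delta_{ij}$, where $r=|\bx|$ and $f,g$ are smooth on $(0,R)$. Dephasing conserves $\hat C_{zz}$, so Eq.~(\ref{eq:conserved}) gives
\begin{equation}
[f'(r)z^2+g'(r)]\,D\nabla r=0 .
\end{equation}

Suppose that $(f',g')\ne(0,0)$ on an interval of radii. The bracket is nonzero on a dense subset of the corresponding shell, so $D\nabla r=0$ throughout the shell. Since also $D\nabla z=0$ and $Lz=0$, any smooth function $F(r,z)$ obeys $LF=(\partial_rF)\,Lr$ there. Taking $F=fz^2+g$, for which $LF=0$, gives $Lr=0$. Thus $L$ annihilates every smooth function of $r$ and $z$ on the shell. But the symbol $f(r)(r^2-z^2)+2g(r)$ of $\hat C_{xx}+\hat C_{yy}$ is such a function, and it has eigenvalue $-2$. It must vanish on the shell, so $f=g=0$ on the interval, which is a contradiction.

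It follows that $f$ and $g$ are constants. From $\Tr\hat C_{zz}=0$ we get $g=-f$, and $f\ne0$ because the symbol map is one-to-one and $N\ge2$. For $i,j\in\{x,y\}$, the equation $L(x_ix_j-\delta_{ij})=-2(x_ix_j-\delta_{ij})$ now reads $D_{ij}=\delta_{ij}$. Therefore
\begin{equation}
L=\partial_x^2+\partial_y^2-x\partial_x-y\partial_y .
\end{equation}

Since $P_t$ preserves integrals, $\int Lh\,\dd\mu=0$ for every smooth compactly supported $h$. The measure is rotation invariant, so the same holds for the versions of $L$ about the other two axes. Adding the three, the density $q(r)$ of $\mu$ is a weak solution of $\nabla\cdot(\nabla q+\bx q)=0$. It is smooth by elliptic regularity. The flux through each sphere vanishes, so $q'+rq=0$ and $q\propto e^{-r^2/2}$. Cutting this Gaussian off at a finite radius would give $\int r^2\dd\mu<3$. Hence $R=\infty$ and $q=\varphi$.

Finally, by Eq.~(\ref{eq:conserved}) the symbol of $\hat G_k(\bm e_z)$ is a function $u_k(z)$ of $z$ alone. By covariance the symbol of $\hat G_k(\bm e_x)$ is $u_k(x)$, and it has eigenvalue $-k$. So $u_k''-xu_k'+ku_k=0$. The only solutions that are square integrable with Gaussian weight are multiples of the $k$th Hermite polynomial, and traciality fixes the real multiple up to a sign. The rotations of $\hat G_k(\bm e_z)$ span the operators of weight $k$, so the symbol map is Eq.~(\ref{eq:iso}) up to one sign per weight. Standardization and the symbol of $\hat{\bm J}$ fix the signs for $k=0$ and $k=1$.

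\section{Bounding the Negativity of Separable States}
\label{app:separable}

Here we prove Eq.~(\ref{eq:separable}). Put $\lambda=1-p$. For separable $\hat\rho$, the generating function of $\Lambda_p\hat\rho$ is an average of products $\prod_{i=1}^N(1+\lambda\bm r_i\cdot\ba)$ with $|\bm r_i|\le1$. By convexity it is enough to treat one product.

There is a probability distribution $F$ on $(0,\infty)$ with moments $\int s^j\dd F(s)=\sqrt{j!}$ for all integers $j\ge0$ \cite{Berg2005}. Then $\dd F_N=s^N\dd F/\sqrt{N!}$ is also a probability distribution, and $\int s^{-k}\dd F_N=1/\sqrt{\ff k}$ for $k\le N$. Equation (\ref{eq:density}) becomes
\begin{equation}
w=\int v_s\,\dd F_N(s),\qquad v_s=\prod_{i=1}^N(1-\bm b_i\cdot\nabla)\,\varphi,\qquad\bm b_i=\lambda\bm r_i/s .
\end{equation}
Each $v_s$ integrates to one, so we may bound its negativity and then average. For $\ba\in\mathbb C^3$ write $u_i=\bm b_i\cdot\ba$. The inequality $t\le e^{t-1}$, applied to $t=|1+u|^2/\kappa$ with $\kappa>0$, gives
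\begin{equation}
\left|(1+u)e^{-u/\kappa}\right|^2\le\kappa\,e^{1/\kappa-1}\,e^{|u|^2/\kappa}.
\label{eq:tangent}
\end{equation}

First let $s^2\ge\lambda N$, so that $|\bm b_i|^2\le\lambda/N$. By Eq.~(\ref{eq:tangent}) with $\kappa=1$, the function $(1+u)e^{-u}$ is bounded in modulus by $e^{|u|^2/2}$, as is $e^{-u^2/2}$. Their difference has a zero of third order at $u=0$. Using the Schwarz lemma for $|u|\le1$ and the triangle inequality otherwise, the difference is at most $4|u|^3e^{|u|^2/2}$ in modulus. Replacing one factor at a time,
\begin{equation}
\Big|\prod_i(1+u_i)e^{-u_i}-\prod_ie^{-u_i^2/2}\Big|\le\frac{4|\ba|^3}{\sqrt N}\,e^{\lambda|\ba|^2/2}.
\end{equation}
By Eq.~(\ref{eq:fourier}), the first product corresponds to a translate of $v_s$. The second corresponds to a Gaussian probability density with covariance $1-\sum_i\bm b_i\bm b_i^{\mathsf T}>0$. Since $\pi^{-3}\int|\ba|^6e^{-p|\ba|^2}\dd^6a=60/p^6$, Eq.~(\ref{eq:bargmann}) bounds their $L^1$ distance by $4\sqrt{60}/(p^3\sqrt N)$. The negativity of $v_s$ is at most half of this, which is less than the first term of Eq.~(\ref{eq:separable}).

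Now let $s^2<\lambda N$, and choose $\kappa=\lambda N/s^2$, so that $\sum_i|u_i|^2/\kappa\le\lambda|\ba|^2$. The product $\prod_i(1+u_i)e^{-u_i/\kappa}$ again corresponds to a translate of $v_s$. Equations (\ref{eq:bargmann}) and (\ref{eq:tangent}) give $\|v_s\|_1\le p^{-3/2}(\kappa e^{1/\kappa-1})^{N/2}$. Using $N!\ge(N/e)^N$,
\begin{equation}
\int_{s^2<\lambda N}\|v_s\|_1\,\dd F_N\le p^{-3/2}\lambda^{N/2}\int_{s^2<\lambda N}e^{s^2/2\lambda}\,\dd F .
\label{eq:tail}
\end{equation}
Set $\vartheta=1-1/N$. On this range $e^{s^2/2\lambda}\le e^{(pN+1)/2}e^{\vartheta s^2/2}$. Also
\begin{equation}
\int e^{\vartheta s^2/2}\dd F=\sum_j\left(\frac\vartheta2\right)^j\binom{2j}{j}^{1/2}\le\sum_j\vartheta^j=N .
\end{equation}
Since $\lambda e^{p}\le e^{-p^2/2}$, Eq.~(\ref{eq:tail}) is at most $\sqrt e\,Np^{-3/2}e^{-Np^2/4}$. Half of this is less than the second term of Eq.~(\ref{eq:separable}), which completes the proof.

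\section{Derivation of the Bosonic Limit}
\label{app:bosonic}

In this appendix we prove Eq.~(\ref{eq:limit}). We first estimate an entire function, then use it to approximate Eq.~(\ref{eq:iid}), and finally reduce a general state to that case. Throughout we may take $N$ large, since finitely many values of $N$ can be absorbed into the constants.

\subsection{The Le Roy Function}

Let $E(\zeta)=\sum_{j\ge0}\zeta^j/\sqrt{j!}$ and $\zeta=\sqrt Ne^{i\theta}$. We need the uniform estimates
\begin{equation}
E(\zeta)=\begin{cases}
(8\pi)^{1/4}\zeta^{1/2}e^{\zeta^2/2}\,[1+O(N^{-1})], & |\theta|\le\pi/5,\\[2pt]
O\big(N^{1/4}e^{(N/2)\cos(2\pi/5)}\big), & \pi/5\le|\theta|\le3\pi/10,\\[2pt]
O(N^{-1/4}), & 3\pi/10\le|\theta|\le\pi .
\end{cases}
\label{eq:leroy}
\end{equation}
Asymptotics of this kind are classical \cite{Olver1974}, and we derive the form used here. By conjugation we may assume $\theta\ge0$.

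Write $E(\zeta)=\zeta^{-1/2}\sum_j\Phi(j+\frac12)$ with $\Phi(v)=\zeta^v\,\Gamma(v+\frac12)^{-1/2}$. For $v=\varrho e^{i\alpha}$ with $|\alpha|\le\pi/2$, Stirling's formula gives
\begin{align}
\Phi(v)&=(2\pi)^{-1/4}\exp\!\left[\tfrac v2(1+2\ln\zeta-\ln v)\right]\left[1+O\!\left(\tfrac1{1+\varrho}\right)\right],\\
|\Phi(v)|&\le C\exp\!\left\{\tfrac\varrho2\left[\left(1-\ln\tfrac\varrho N\right)\cos\alpha-(2\theta-\alpha)\sin\alpha\right]\right\}.
\label{eq:Phi}
\end{align}
Thus $\Phi$ decays faster than exponentially in $\mathrm{Re}\,v$, and grows no faster than $e^{5\pi|\mathrm{Im}\,v|/4}$. The Abel-Plana formula applies:
\begin{equation}
\sum_{j\ge0}\Phi(j+\tfrac12)=\int_0^\infty\Phi(v)\,\dd v-i\int_0^\infty\frac{\Phi(it)-\Phi(-it)}{e^{2\pi t}+1}\,\dd t .
\end{equation}
The last integral is $O(1)$, uniformly in $N$ and $\theta$. We rotate the first to the ray $\alpha=2\theta$, $2\pi/5$, or $\pi/2$ in the three respective cases. The arcs at infinity vanish by Eq.~(\ref{eq:Phi}).

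In the third case $|\Phi|\le Ce^{-\pi\varrho/20}$ on the ray, so the integral is $O(1)$. For the other two, let $\psi(t)=t\ln t-t+1$, whose unique minimum is $\psi(1)=0$, with $\psi''(1)=1$. In the second case, $\varrho=Nt$ gives $|\Phi|\le C\exp[\frac N2(1-\psi(t))\cos\alpha]$, so the integral is $O(\sqrt Ne^{(N/2)\cos\alpha})$. In the first case, $v=\zeta^2t$ turns the integral into
\begin{equation}
(2\pi)^{-1/4}\zeta^2e^{\zeta^2/2}\int_0^\infty e^{-\zeta^2\psi(t)/2}\left[1+O\!\left(\tfrac1{1+Nt}\right)\right]\dd t .
\end{equation}
Here $\mathrm{Re}\,\zeta^2\ge N\cos(2\pi/5)$, so Laplace's method gives $\sqrt{4\pi}\,\zeta^{-1}[1+O(N^{-1})]$ for the $t$ integral, uniformly in $\theta$. Multiplying by $\zeta^{-1/2}$ proves Eq.~(\ref{eq:leroy}).

\subsection{Independent Particles}

Let $g^{(N)}_{\bm m}$ be the Gaussian density with mean $\sqrt N\bm m$ and covariance $\Sigma_{\bm m}$. Let $\mathcal D$ be a product of $d\ge0$ directional derivatives $\bm v\cdot\nabla$, each with
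\begin{equation}
|\bm v|\le1,\qquad|\bm v\cdot\bm m|\le\sqrt{1-|\bm m|^2}+N^{-1/2}.
\label{eq:admissible}
\end{equation}
We claim that, with a constant depending only on $d$,
\begin{equation}
\big\|\mathcal D\big(w^{(N)}_{\bm m}-g^{(N)}_{\bm m}\big)\big\|_1\le C/\sqrt N .
\label{eq:lemma}
\end{equation}

By Eq.~(\ref{eq:iid}), $w^{(N)}_{\bm m}$ is $\sqrt{N!}$ times the coefficient of $\zeta^N$ in $E(\zeta)\varphi(\bx-\zeta\bm m)$. Cauchy's formula on the circle $|\zeta|=\sqrt N$ gives
\begin{equation}
\mathcal Dw^{(N)}_{\bm m}=\frac{A_N}{2\pi}\int_{-\pi}^{\pi}E(\zeta)e^{-iN\theta}\,\mathcal D\varphi(\bx-\zeta\bm m)\,\dd\theta,
\label{eq:contour}
\end{equation}
where $A_N=\sqrt{N!/N^N}=(2\pi N)^{1/4}e^{-N/2}[1+O(N^{-1})]$.

For any complex $\zeta$ with imaginary part $\eta$, the function $\varphi(\bx-\zeta\bm m)$ is a real translate of $e^{\eta^2|\bm m|^2/2}e^{i\eta\bm m\cdot\bx}\varphi(\bx)$. A derivative acting on the plane wave produces the factor $i\eta\,\bm v\cdot\bm m$. For $|\eta|\le\sqrt N$, Eq.~(\ref{eq:admissible}) therefore gives
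\begin{equation}
\|\mathcal D\varphi(\cdot-\zeta\bm m)\|_1\le C\left(1+|\eta|\sqrt{1-|\bm m|^2}\right)^de^{\eta^2|\bm m|^2/2}\le C'e^{\eta^2/2}.
\label{eq:wave}
\end{equation}
One further derivative $\bm m\cdot\nabla$ costs a factor $C(1+|\eta|)$. For unrestricted $\eta$ we have the weaker bound $C(1+|\eta|)^de^{\eta^2/2}$.

On the contour, $\eta=\sqrt N\sin\theta$. By Eqs.~(\ref{eq:leroy}) and (\ref{eq:wave}), the range $|\theta|\ge3\pi/10$ contributes at most $C\int e^{-(N/2)\cos^2\theta}\dd\theta=O(N^{-1/2})$ to the $L^1$ norm of Eq.~(\ref{eq:contour}). The middle range contributes at most $C\sqrt N\exp\{\frac N2[\cos(2\pi/5)-\cos^2(3\pi/10)]\}$. This is exponentially small, because $\cos(2\pi/5)<0.31$ and $\cos^2(3\pi/10)>0.34$.

In the range $|\theta|\le\pi/5$ we use $\eta$ as the variable. The leading term of $E(\zeta)e^{-iN\theta}$ has phase $\theta/2+\frac N2(\sin2\theta-2\theta)$, which is $O((|\eta|+|\eta|^3)/\sqrt N)$. Hence
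\begin{equation}
\frac{A_N}{2\pi}E(\zeta)e^{-iN\theta}\,\dd\theta=\frac{e^{-\eta^2}}{\sqrt\pi}\left[1+O\!\left(\frac{1+|\eta|^3}{\sqrt N}\right)\right]\dd\eta .
\end{equation}
Also $|\mathrm{Re}\,\zeta-\sqrt N|\le\eta^2/\sqrt N$. Replacing $\zeta$ by $\sqrt N+i\eta$ thus changes $\mathcal D\varphi(\cdot-\zeta\bm m)$ by at most $CN^{-1/2}\eta^2(1+|\eta|)e^{\eta^2/2}$ in $L^1$. Both errors integrate against $e^{-\eta^2}$ to $O(N^{-1/2})$. Extending the integral to all real $\eta$ costs an exponentially small amount, so in $L^1$
\begin{equation}
\mathcal Dw^{(N)}_{\bm m}=\mathcal D\int_{-\infty}^\infty\frac{e^{-\eta^2}}{\sqrt\pi}\,\varphi\big(\bx-(\sqrt N+i\eta)\bm m\big)\,\dd\eta+O(N^{-1/2}).
\end{equation}
The integral has Fourier transform $\exp[i\sqrt N\bm m\cdot\bxi-|\bxi|^2/2+(\bm m\cdot\bxi)^2/4]$, so it equals $g^{(N)}_{\bm m}$. This proves Eq.~(\ref{eq:lemma}).

\subsection{States with Few Flips}

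For a state with at most $K$ flips, only terms with $\ell+n\le K$ and $\ell+n'\le K$ occur in Eq.~(\ref{eq:collective}). Their number is bounded in terms of $K$, and their coefficients are at most one in modulus. In Eq.~(\ref{eq:Qcollective}),
\begin{equation}
\beta_j=N^{(n+n'-2j)/2}\frac{\sqrt{n!\,n'!}}{j!\,(n-j)!\,(n'-j)!}\,[1+O(N^{-1})].
\end{equation}
Put $u=1+a_z$, so that $1-a_z=u-2a_z$ and $1-\ba\cdot\ba=u^2-2ua_z-a_+a_-$. Expanding these factors gives
\begin{equation}
Q(\ba)=\sum_{d=0}^{2K}\sqrt{\ff d}\;H_d\big(a_x,a_y,a_z/\sqrt N\big)\,u^{N-d},
\label{eq:expand}
\end{equation}
with $H_d$ homogeneous of degree $d$. A term that takes $q$ factors $a_+a_-$ from the determinant, and $s$ factors $a_z$ in total, has $d=n+n'-2j+2q+s$. Its coefficient in $H_d$ is $O(N^{-q})$, so all coefficients are bounded. The terms with $q=s=0$ are the Fock matrix elements of a normally ordered exponential. Thus, coefficient by coefficient,
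\begin{equation}
\sum_dH_d(a_x,a_y,0)=H(a_x,a_y)+O(N^{-1}),\qquad H=\Tr\big(\hat\rho_B\,e^{a_+\hat b^\dagger}e^{a_-\hat b}\big).
\label{eq:H}
\end{equation}

Now apply $\Lambda$. Equation (\ref{eq:expand}) is homogeneous of degree $N$ in $(u,\ba)$. By Eq.~(\ref{eq:heisenberg}), the channel therefore replaces $u$ by $1+\bm m\cdot\ba$, where $\bm m=T\bm e_z+\bm c$. It replaces the three arguments of $H_d$ by $\bm v_i\cdot\ba$, where $\bm v_1=T\bm e_x$, $\bm v_2=T\bm e_y$, and $\bm v_3=T\bm e_z/\sqrt N$. Using $\ff{d+k}=\ff d\,(N-d)^{\underline k}$ in Eq.~(\ref{eq:density}), we obtain the exact expression
\begin{equation}
w_{\Lambda\rho}=\sum_dH_d(-\bm v_1\cdot\nabla,-\bm v_2\cdot\nabla,-\bm v_3\cdot\nabla)\,w^{(N-d)}_{\bm m}.
\end{equation}

These vectors satisfy Eq.~(\ref{eq:admissible}) with $N-d$ in place of $N$. For $\bm v_3$ this is immediate. For the other two, Eq.~(\ref{eq:ball}) gives
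\begin{equation}
(\bm v_1\cdot\bm e)^2+(\bm v_2\cdot\bm e)^2+(\bm m\cdot\bm e)^2=\big|T^{\mathsf T}\bm e+(\bm c\cdot\bm e)\bm e_z\big|^2\le1,
\end{equation}
and we take $\bm e$ along $\bm m$ when $\bm m\neq0$. By Eq.~(\ref{eq:lemma}), we may replace $w^{(N-d)}_{\bm m}$ by $g^{(N-d)}_{\bm m}$ with an $L^1$ error $O(N^{-1/2})$.

Since $\frac12\le\Sigma_{\bm m}\le1$, the derivatives of these Gaussians of any fixed order are uniformly bounded in $L^1$. With errors of the same order we may then move the mean from $\sqrt{N-d}\,\bm m$ to $\sqrt N\bm m$, drop the terms containing $\bm v_3$, and use Eq.~(\ref{eq:H}). This leaves
\begin{equation}
w_{\Lambda\rho}=H(-\bm v_1\cdot\nabla,-\bm v_2\cdot\nabla)\,g^{(N)}_{\bm m}+O(N^{-1/2}).
\label{eq:final}
\end{equation}

Finally, the Fourier transform of $w_B$ is $H(i\xi_x,i\xi_y)e^{-(\xi_x^2+\xi_y^2)/2}$. That of $\widetilde w_\rho$ is therefore $H(i\xi_x,i\xi_y)\exp(i\sqrt N\xi_z-\frac12\bxi\cdot\Sigma_{\bm e_z}\bxi)$. The map $\mathcal M_{\Lambda,\bm e_z}$ turns it into
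\begin{equation}
H(i\bm v_1\cdot\bxi,i\bm v_2\cdot\bxi)\exp\!\big(i\sqrt N\bm m\cdot\bxi-\tfrac12\bxi\cdot\Sigma_{\bm m}\bxi\big),
\end{equation}
which is the Fourier transform of the leading term in Eq.~(\ref{eq:final}). All constants depend only on $K$, so Eq.~(\ref{eq:limit}) is proved.

\begin{thebibliography}{99}
\bibitem{Wigner1932} E. Wigner, Phys. Rev. \textbf{40}, 749 (1932).
\bibitem{Kenfack2004} A. Kenfack and K. \.Zyczkowski, J. Opt. B \textbf{6}, 396 (2004).
\bibitem{Albarelli2018} F. Albarelli, M. G. Genoni, M. G. A. Paris, and A. Ferraro, Phys. Rev. A \textbf{98}, 052350 (2018).
\bibitem{Stratonovich1957} R. L. Stratonovich, Sov. Phys. JETP \textbf{4}, 891 (1957).
\bibitem{Brif1999} C. Brif and A. Mann, Phys. Rev. A \textbf{59}, 971 (1999).
\bibitem{Agarwal1981} G. S. Agarwal, Phys. Rev. A \textbf{24}, 2889 (1981).
\bibitem{Varilly1989} J. C. V\'arilly and J. M. Gracia-Bond\'ia, Ann. Phys. (N.Y.) \textbf{190}, 107 (1989).
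\bibitem{Chase2008} B. A. Chase and J. M. Geremia, Phys. Rev. A \textbf{78}, 052101 (2008).
\bibitem{Forbes2026} A. K. Forbes, \emph{Using an SU(3)/U(2) Wigner function to represent noisy spin ensembles}, arXiv:2603.15387.
\bibitem{Xu2013} M. Xu, D. A. Tieri, and M. J. Holland, Phys. Rev. A \textbf{87}, 062101 (2013).
\bibitem{Bolanos2015} M. Bola\~nos and P. Barberis-Blostein, \emph{Algebraic solution of the Lindblad equation for a collection of multilevel systems coupled to independent environments}, arXiv:1511.08259.
\bibitem{Sukharnikov2023} V. Sukharnikov, S. Chuchurka, A. Benediktovitch, and N. Rohringer, \emph{Second quantization of open quantum systems in Liouville space}, arXiv:2207.14234.
\bibitem{Operator2026} \emph{Non-ergodic operator dynamics in fully-connected quantum spin models}, arXiv:2612.46790.
\bibitem{Bargmann1961} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).
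\bibitem{Nelson1973} E. Nelson, J. Funct. Anal. \textbf{12}, 211 (1973).
\bibitem{Davis2021} J. Davis, M. Kumari, R. B. Mann, and S. Ghose, \emph{Wigner negativity in spin-$j$ systems}, arXiv:2008.10167.
\bibitem{Forbes2024} A. K. Forbes, P. D. Blocher, and I. H. Deutsch, Optica Quantum \textbf{2}, 310 (2024).
\bibitem{Barberena2025} D. Barberena, \emph{Generalized Holstein-Primakoff mapping and $1/N$ expansion of collective spin systems undergoing single particle dissipation}, arXiv:2508.05751.
\bibitem{Spekkens2008} R. W. Spekkens, Phys. Rev. Lett. \textbf{101}, 020401 (2008).
\bibitem{Ferrie2008} C. Ferrie and J. Emerson, J. Phys. A \textbf{41}, 352001 (2008).
\bibitem{Haken1967} H. Haken, H. Risken, and W. Weidlich, Z. Phys. \textbf{206}, 355 (1967).
\bibitem{Merkel2021} K. Merkel, V. Link, K. Luoma, and W. T. Strunz, J. Phys. A \textbf{54}, 035303 (2021).
\bibitem{Ruks2026} L. Ruks, \emph{Semiclassical phase-space dynamics of emitter ensembles with local dissipation}, arXiv:2602.14025.
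\bibitem{Klimov2008} A. B. Klimov and J. L. Romero, J. Phys. A \textbf{41}, 055303 (2008).
\bibitem{Mink2022} C. D. Mink, D. Petrosyan, and M. Fleischhauer, Phys. Rev. Research \textbf{4}, 043136 (2022).
\bibitem{Hartmann2026} J. Hartmann, T. Schlegel, V. Noel, C. D. Mink, and M. Fleischhauer, \emph{Truncated Wigner approximation for spins in continuous phase space}, arXiv:2607.17295.
\bibitem{Qin2021} M. Qin and P. Yao, SIAM J. Comput. \textbf{50}, 1800 (2021).
\bibitem{McConnell2015} R. McConnell, H. Zhang, J. Hu, S. \'Cuk, and V. Vuleti\'c, Nature \textbf{519}, 439 (2015).
\bibitem{Zaw2025} L. H. Zaw, J. Guo, Q. He, M. Fadel, and S. Liu, \emph{Sufficient Wigner negativity implies genuine multipartite entanglement}, arXiv:2510.26761.
\bibitem{Berg2005} C. Berg, \emph{On powers of Stieltjes moment sequences, I}, J. Theor. Probab. \textbf{18}, 871 (2005).
\bibitem{Olver1974} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps. 4 and 8.
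\end{thebibliography}

\end{document}
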